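# On the Limits of Interactive Proofs for Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We study doubly-efficient proof systems for agnostic learning under the uniform distribution, in which the prover has membership queries and the verifier has only random examples. We obtain the following results, the first two assuming one-way functions.

- **Some learnable classes cannot be verified.** We construct a class that is agnostically learnable in polynomial time from two batches of membership queries, but has no doubly-efficient PAC-verification protocol. This holds for any number of rounds, even with computational soundness and error $1/2-1/\mathrm{poly}(n)$.
- **There is a round hierarchy.** For every $\gamma>0$ and $r\le n^{1-\gamma}$, we construct a class that is verifiable in $r+1$ rounds but not in $r-n^{\gamma}$ rounds. If the verifier's messages do not depend on its labels, exactly $r+1$ rounds are needed.
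- **Two variants of the model can be characterised exactly.** Public-coin protocols verify precisely the classes learnable from random examples. Two-prover protocols verify precisely the classes learnable from queries.

The first result rules out a general query-to-sample reduction for adaptive learners, and the second answers both questions on round complexity posed by Gur, Jahanara, Khodabandeh, Rajgopal, Salamatian and Shinkar (STOC 2024).

## 1 Introduction

If a class can be learned with membership queries, can the result be checked with random examples alone? This question is central to *PAC-verification*, introduced by Goldwasser, Rothblum, Shafer and Yehudayoff [GRSY21]. A verifier holding random examples of an arbitrary function $f$ interacts with an untrusted prover that can query $f$. The verifier must either reject or output a hypothesis that is nearly as close to $f$ as the best member of a class $\mathcal C$. The protocol is *doubly efficient* if the verifier and the honest prover are both efficient.

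The evidence so far has been positive. The Goldreich–Levin algorithm can be verified from random examples [GRSY21]. Gur et al. [GJK+24] obtained protocols for juntas and $\mathsf{AC}^0[p]$, using a *query-to-sample reduction* that hides the verifier's examples among non-adaptive queries. They also showed that all of $\mathsf{P/poly}$ is verifiable when the honest prover is unbounded.

Their work asks how general the query-to-sample reduction is, and in particular whether it extends to adaptive queries. It also asks whether any class needs more than two rounds, and whether doubly-efficient PAC-verification has a round hierarchy. These questions are the subject of this paper.

### 1.1 Our Results

Throughout, learning is agnostic and over the uniform distribution, and hypotheses are arbitrary circuits. A *round* is a verifier message followed by a prover message.

#### 1.1.1 Learning Does Not Imply Verification

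Simulating both parties turns a doubly-efficient protocol into a query learner. Our first theorem says that the converse fails.

**Theorem 1.1** (see Theorem 5.1 for a formal statement). *If one-way functions exist, there is a class $\mathcal C\subseteq\mathsf{P/poly}$ with the following properties.*

1. *It is learnable to error $\mathsf{opt}+\varepsilon$ in time $\mathrm{poly}(n/\varepsilon)$ from two batches of queries, for every inverse-polynomial $\varepsilon$.*
2. *No doubly-efficient protocol verifies it from random examples, even to error $\alpha\cdot\mathsf{opt}+1/2-1/\mathrm{poly}(n)$ for arbitrary $\alpha$.*

The theorem covers all protocols, whether or not they use the learner. The cheating prover runs in polynomial time, so cryptographic arguments are ruled out too. Some hardness assumption is needed, since if $\mathsf{NP}\subseteq\mathsf{BPP}$ then polynomial-size circuits are learnable from random examples.

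#### 1.1.2 A Round Hierarchy

Call a verifier *label-oblivious* if it uses the labels of its examples only after the interaction ends. The query-to-sample reduction of [GJK+24] produces verifiers of this kind.

**Theorem 1.2** (see Theorem 6.1 for a formal statement). *Assume that one-way functions exist. For every $\gamma>0$ and $r=r(n)\le n^{1-\gamma}$, some class has a doubly-efficient protocol with $r+1$ rounds but none with $r-n^\gamma$ rounds. For label-oblivious verifiers, its round complexity is exactly $r+1$.*

In particular, a verifiable class can require $n^{0.99}$ rounds. With quasi-polynomially secure one-way functions, the additive gap $n^\gamma$ shrinks to $O(\log n)$ (Remark 6.4). The upper bound uses a query-to-sample reduction for a family of adaptive learners (Theorem 3.2).

#### 1.1.3 Public Coins and Two Provers

Our last result is unconditional.

**Theorem 1.3** (see Theorem 7.1 for a formal statement). *A class has a doubly-efficient public-coin protocol if and only if it is efficiently learnable from random examples. It has a doubly-efficient two-prover protocol if and only if it is efficiently learnable from queries.*

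Assuming one-way functions, the three theorems give the following picture:

$$\text{examples}=\text{public coins}\subsetneq 1\text{ round}\subsetneq n^{0.1}\text{ rounds}\subsetneq n^{0.2}\text{ rounds}\subsetneq\cdots\subsetneq\mathrm{poly}\text{ rounds}\subsetneq\text{two provers}=\text{queries}.$$

### 1.2 Technical Overview

Both separations use one template. The points $x$ of a large set are partitioned into hidden *clusters*. Each point has a *record*, consisting of a *pointer* that describes its cluster and a *share* of a secret key. One share per cluster reveals nothing, while two shares from the same cluster reveal the key. The concept is the Hadamard encoding of the records. A query learner decodes one record, follows its pointer, and decodes another.

A cheating prover runs the honest prover, giving it the true share at one point of each cluster and random shares elsewhere. The resulting function looks unlearnable, so a verifier that notices nothing accepts a useless hypothesis. To escape notice, the prover must be truthful at the verifier's example points. The lower bounds therefore reduce to locating an example inside its cluster by the time the honest prover reaches that cluster.

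#### 1.2.1 Proof Outline of Theorem 1.1

Clusters are products of edges of a pseudorandom matching. A verifier holding an example knows one endpoint of each edge and cannot guess the other. Hence the endpoints that the honest prover queries first identify the example. Taking products makes the clusters exponentially large, which lets the learner tolerate arbitrary corruptions.

#### 1.2.2 Proof Outline of Theorem 1.2

Clusters are now lines, forming the leaves of a tree of affine subspaces of depth $r$. Each node is cut into parallel hyperplanes with a secret slope. In one round, the verifier can learn a slope and move to the hyperplane containing its example, while the example stays uniform there. This gives $r+1$ rounds.

Suppose the honest prover follows an example down two levels within one round. Rewinding it with other slopes yields several hyperplanes through the example, which determine its position. The difficulty is that the verifier's message may work only when the prover sees correct labels at *other* examples, so a rewound execution must locate those as well. We use recursive rewinding, as in concurrent zero knowledge [RK99]. The recursion costs $n^\gamma$ levels in total, however many rounds there are.

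### 1.3 Related Work

The lower bounds for PAC-verification in [GRSY21, MS23] concern sample complexity and are polynomial in the VC dimension, so they do not exclude polynomial-time protocols. Ngo and Kim [NK26] study verification with statistical queries. Caro et al. [CEH+24] show that interaction does not help when the verifier can simulate the honest prover on a fixed null instance. Our public-coin result combines a similar simulation with the learning-by-refutation theorem of Kothari and Livni [KL18]. Our two-prover result adapts the oracle simulation of Fortnow, Rompel and Sipser [FRS94].

For proofs of proximity, Gur and Rothblum [GR17] prove a round hierarchy, and Goldberg and Rothblum [GR22] study sample-based verifiers. Chen, Kalai and Xi [CKX26] verify robust adaptive oracle computations, using a verifier that can query the oracle. These results concern different tasks and do not separate learning from verification.

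Feldman [Fel09] separated queries from random examples in agnostic learning, assuming one-way functions. Theorem 1.1 shows that such a separation survives the help of an efficient prover. We borrow his ideas of Hadamard-encoding pseudorandom keys, and of avoiding circularity by letting each part of the domain encode only earlier keys. Hiding a key in correlated examples also appears in [ELSW07].

### 1.4 Future Directions

- Are $r+1$ rounds stronger than $r$ for unrestricted verifiers? Our exact separation needs label-obliviousness.
- Is every class with a *non-adaptive* agnostic learner verifiable?
- Our classes are cryptographic. Does a natural class require many rounds?

## 2 Preliminaries

Functions map $\{0,1\}^n$ to $\{\pm1\}$. We write $\mathsf{dist}$ for relative Hamming distance, $\langle f,g\rangle=1-2\,\mathsf{dist}(f,g)$, and $\mathsf{opt}(f)=\min_{c\in\mathcal C}\mathsf{dist}(f,c)$. A circuit $h$ is *$\varepsilon$-optimal* if $\mathsf{dist}(f,h)\le\mathsf{opt}(f)+\varepsilon$. All statements concern sufficiently large $n$.

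### 2.1 Interactive Proofs for Agnostic Learning

**Definition 2.1.** An *$(\alpha,\varepsilon)$-protocol* for $\mathcal C$ is a pair of algorithms $(P,V)$, where $P$ accesses $f$ through membership queries and $V$ through uniform random examples. The verifier outputs a circuit or rejects. For every $f$ we require the following.

- **Completeness:** With $P$, the verifier outputs $h$ with $\mathsf{dist}(f,h)\le\alpha\,\mathsf{opt}(f)+\varepsilon$ with probability at least $2/3$.
- **Soundness:** With any prover, it outputs a circuit of larger error with probability at most $1/3$.

A class is *efficiently verifiable* if there are a negligible function $\nu$ and a pair $(P,V)$ of running time $\mathrm{poly}(n/\varepsilon)$ that is a $(1,\varepsilon)$-protocol for every $\varepsilon\ge\nu(n)$. *Efficiently learnable* is defined in the same way, without a prover.

Our lower bounds rule out a much weaker notion. A class is *weakly verifiable* if, for some $\alpha$ and some polynomial $p$, it has a polynomial-time $(\alpha,1/2-1/p(n))$-protocol. Here soundness is required only against polynomial-time provers with membership queries.

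### 2.2 Tools

One-way functions are taken to be secure against polynomial-size circuits. They yield a length-doubling pseudorandom generator $G$ [HILL99] and pseudorandom functions $\mathsf{PRF}_K:\{0,1\}^*\to\{0,1\}^\lambda$ with $\lambda$-bit keys [GGM86]. A four-round Feistel network with random round functions is statistically indistinguishable from a random permutation, given polynomially many forward and inverse queries [LR88].

**Fact 2.2** (Goldreich–Levin [GL89]). *There is a non-adaptive algorithm that, given $\tau>0$ and queries to $\phi:\{0,1\}^{n'}\to\{\pm1\}$ with $n'\le n$, runs in time $\mathrm{poly}(n/\tau)$ and outputs one string. Each $z$ with $|\hat\phi(z)|\ge\tau$ is output with probability at least $\kappa=1/\mathrm{poly}(n/\tau)$.*

We always run this algorithm on a uniformly random shift of $\phi$. This preserves $|\hat\phi|$ and makes each query uniform.

## 3 A Query-to-Sample Reduction for Adaptive Learners

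We extend the embeddability condition of [GJK+24] to adaptive algorithms. The embedding must remain undetectable even when earlier answers are false. A *responder* is any strategy for answering queries, possibly randomised and stateful.

**Definition 3.1.** An algorithm $A$ that makes $q$ queries in $k$ batches is *embeddable* if there is an algorithm $\hat A(i,z)$ whose $i$-th query is always $z$, with the following property. For every $i\in[q]$ and every responder, if $z$ is uniform then the transcript and output of $\hat A(i,z)$ are jointly distributed as those of $A$.

**Theorem 3.2.** *Suppose that $A$ is embeddable and that, for every $f$, it outputs an $\varepsilon$-optimal circuit with probability at least $\rho$. Then $\mathcal C$ has a $k$-round label-oblivious $(1,2\varepsilon)$-protocol. Both parties run in time polynomial in $n$, $1/\rho$, $1/\varepsilon$ and the running time of $\hat A$.*

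*Proof.* Let $N=\lceil100q/\rho\rceil$.

> **Protocol 1.**
> 1. The verifier draws examples $(z_t,f(z_t))$ and uniform indices $i_t\in[q]$, for $t\in[N]$.
> 2. It runs all the copies $\hat A(i_t,z_t)$ in parallel, and the prover answers their queries.
> 3. It rejects if, for some $t$, the answer to query $i_t$ of copy $t$ differs from $f(z_t)$.
> 4. Otherwise it estimates the errors of the $N$ outputs to within $\varepsilon/2$, using $O(\varepsilon^{-2}\log N)$ fresh examples, and returns the best.

Fix a prover. For each fixed index vector, replacing the copies one at a time shows that the transcript and outputs are distributed as for $N$ copies of $A$ with independent coins. Hence the indices remain uniform and independent given the transcript and outputs.

**Soundness.** The probability that the prover lies in at least $3q$ copies and passes Step 3 is at most $(1-1/q)^{3q}<0.05$. Call a copy of $A$ *lucky* if its coins give an $\varepsilon$-optimal output under truthful answers. By Chebyshev's inequality, at least $3q$ copies are lucky except with probability $0.05$. So, except with probability $0.1$, either the verifier rejects or some output is $\varepsilon$-optimal. Step 4 fails with probability at most $0.05$.

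**Completeness.** A truthful prover is never rejected, and the same bounds apply. ∎

## 4 Concept Classes from Hidden Clusters

This section develops the template behind both separations.

### 4.1 The Construction

Let $\lambda=n^{\Omega(1)}$ be even, and identify $\{0,1\}^\lambda$ with the field $\mathbb F$ of size $2^\lambda$. A *point* $x$ is a tuple over $\mathbb F$ of a fixed length. The points with first coordinate $j$ form *slice* $j$.

**Definition 4.1.** A *layout* partitions each slice into *clusters* of size $2^\lambda$. It gives each point a *pointer* $\mathsf{ptr}(x)$ and a *position* $a(x)\in\mathbb F$, where $a$ is a bijection on each cluster.

A *layout scheme* defines a layout from any family of oracles $R_j:\{0,1\}^*\to\mathbb F$. On slice $j$, the pointer must be computable in polynomial time using $R_j$. From $(x,\mathsf{ptr}(x))$ alone, one must be able to compute in polynomial time both $a(x)$ and the member of $x$'s cluster at any given position.

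Given a layout and *shares* $\sigma(x)\in\mathbb F^\lambda$, define the *record* of $x$ and its encoding by

$$\Phi(x)=(\mathsf{ptr}(x),\sigma(x)),\qquad \chi_\Phi(x,u)=(-1)^{\Phi(x)\cdot u}.$$

Records are bit strings, padded with zeros so that $(x,u)$ has exactly $n$ bits. The *point* of an example $((x,u),b)$ is $x$.

**Ideal records.** The oracles $R_j$ are random functions, and all shares are uniform and independent.

**Real records.** Let $\ell=\ell(\lambda)\le\sqrt\lambda$ be given by Lemma 4.2 below. For $w\in\{0,1\}^\ell$, *block* $w$ consists of the slices with prefix $w$. Slices and blocks are ordered lexicographically.

From a key $K_\emptyset\in\{0,1\}^\lambda$, derive keys $(K_{w0},K_{w1})=G(K_w)$. The *secret* $\omega_w\in\mathbb F^\lambda$ of block $w$ lists $\ell$, $w$, and the keys $K_{w_1\cdots w_{i-1}0}$ for all $i$ with $w_i=1$. From $\omega_w$ one can efficiently compute $K_{w'}$ and $\omega_{w'}$ for any block $w'<w$.

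Inside block $w$, use $\mathsf{PRF}_{K_w}$ on disjoint sets of inputs to define the oracles $R_j$ and a mask in $\mathbb F^\lambda$ for each cluster. For this purpose a cluster is named by its member at position $0$. Set

$$\sigma(x)=a(x)\,\omega_w+\mathsf{mask}(\text{cluster of }x).$$

Two distinct points of one cluster then reveal the secret:

$$\omega_w=\frac{\sigma(x)-\sigma(x')}{a(x)-a(x')}.\tag{1}$$

The *class of the scheme* consists of the functions $\chi_\Phi$, over all keys $K_\emptyset$. It is contained in $\mathsf{P/poly}$.

A *restricted distinguisher* has separate oracles for $\mathsf{ptr}$ and $\sigma$. If it requests the shares of two distinct points of one cluster, it is stopped with output $0$.

**Lemma 4.2.** *There is $\ell\le\sqrt\lambda$ with $2^{-\ell}$ negligible such that every polynomial-size restricted distinguisher has negligible advantage between real records with a uniform key and ideal records.*

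*Proof.* Consider the task of distinguishing $\mathsf{PRF}_{K_w}$ from a random function, given the keys $K_{w_1\cdots w_{i-1}0}$ with $w_i=1$. Let $\delta_c(\lambda)$ be the best advantage over all $w$ of length at most $\lambda$ and all circuits of size $\lambda^c$. Replacing the outputs of $G$ along the path to $w$ by uniform strings, one at a time, shows that each $\delta_c$ is negligible. Countably many negligible functions are eventually dominated by a single negligible function $\delta$ [Bel02]. Take $\ell=\lfloor\min\{\sqrt\lambda,\frac12\log_2(1/\delta)\}\rfloor$.

For $0\le w\le2^\ell$, let $H_w$ be the hybrid in which the blocks below $w$ are real and the others ideal. Given $\omega_w$ and an oracle for $\mathsf{PRF}_{K_w}$, we can simulate $H_{w+1}$, sampling the higher blocks lazily.

If this oracle is replaced by a random function, block $w$ has an ideal layout and independent uniform masks. At most one share per cluster is revealed, so the revealed shares are uniform and independent. The simulation is then exactly $H_w$. The total advantage is at most $2^\ell\delta\le\sqrt\delta$. ∎

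None of our learners or protocols needs to know $\ell$, since it is part of the secret.

### 4.2 Learning with Queries

Fix any $f$, a closest concept $c=\chi_\Phi$, and $\tau\ge2^{-\ell}$. Let $\mathsf{Guess}(x)$ run Fact 2.2 on $f(x,\cdot)$, and put

$$g(x)=\Pr[\mathsf{Guess}(x)=\Phi(x)],\qquad\theta=\tau\kappa/2.$$

Since $\tau\ge2^{-\sqrt\lambda}$, we have $\theta^2\ge2^{1-\lambda}$.

A purported secret $\omega$ for a block $w$ defines four polynomial-size *hypotheses of $\omega$*. Two are the constants $\pm1$. The other two evaluate the concept described by $\omega$ on the blocks below $w$, and are constantly $+1$ or constantly $-1$ elsewhere. A malformed $\omega$ gives only constants.

**Lemma 4.3.** *Either a constant is $2\tau$-optimal, or there is a set $J$ containing at least a $\tau$ fraction of the slices such that every $j\in J$ has the following properties.*

1. *The average of $g$ on slice $j$ is at least $2\theta$.*
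2. *One of the hypotheses of the secret of $j$'s block is $2\tau$-optimal.*

*Proof.* Call $x$ *good* if $\mathbb E_u[f(x,u)c(x,u)]\ge\tau$. This expectation is the Fourier coefficient of $f(x,\cdot)$ at $\Phi(x)$, so $g(x)\ge\kappa$ for good $x$. Call a slice *good* if at least a $\tau$ fraction of its points are good. Good slices satisfy Item 1, and on any other slice the correlation of $f$ with $c$ is at most $2\tau$.

If less than a $\tau$ fraction of the slices are good, then $\langle f,c\rangle\le3\tau$. Some constant has non-negative correlation with $f$, and it is $2\tau$-optimal.

Otherwise let $J$ consist of the last $\lceil\tau2^\lambda\rceil$ good slices, and let $j\in J$ lie in block $w$. Block $w$ contributes at most $2^{-\ell}\le\tau$ to $\langle f,c\rangle$. The later good slices contribute at most $\tau$, and the remaining later slices at most $2\tau$. One hypothesis $h$ of $\omega_w$ equals $c$ below $w$ and has non-negative correlation with $f$ elsewhere. It satisfies $\langle f,h\rangle\ge\langle f,c\rangle-4\tau$. ∎

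**Proposition 4.4.** *The class of any layout scheme is efficiently learnable from two batches of queries.*

*Proof.* Choose a uniform point $x$ and run $\mathsf{Guess}(x)$. Use the guessed pointer to choose a uniform point $x'$ of its cluster, run $\mathsf{Guess}(x')$, and apply (1).

Condition on $x$ lying in a slice of $J$. On a cluster where $g$ has average $\beta$, both guesses are right and $x\neq x'$ with probability at least $\beta^2-2^{-\lambda}$. By convexity, the secret is recovered with probability at least $4\theta^2-2^{-\lambda}\ge\theta^2$.

Run $O(1/(\tau\theta^2))$ copies in parallel, and test all their hypotheses to within $\tau$ on uniform inputs. With probability at least $2/3$, the best is $4\tau$-optimal. Take $\tau=\varepsilon/4$ and $\nu=4\cdot2^{-\ell}$. ∎

### 4.3 A Template for Cheating Provers

Let $(P,V)$ be a polynomial-time protocol. We may assume that $V$ draws all of its $m$ examples at the start. On inputs $\chi_\Phi$, we regard each query of $P$ as a point, answered with its whole record.

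The examples are *generic* if their points lie in distinct slices and each $u$ is nonzero on the share coordinates. This fails with negligible probability. For ideal records and generic examples, the labels are uniform and independent of the layout and of the shares at all non-example points.

**Definition 4.5.** An *emulator* for $P$ is a polynomial-time algorithm with oracles $\mathsf{ptr}$ and $\sigma$ that interacts with $V$ exactly as $P$ does on $\chi_\Phi$. Before its first share request in any cluster, it privately *nominates* a position in that cluster. It *misses* if, in the cluster of an example point $x$, it nominates a position other than $a(x)$.

An emulator may make more requests than $P$, and may request many shares in one cluster.

**Lemma 4.6.** *Suppose that $P$ has an emulator that, interacting with $V$ on ideal records, misses with probability at most $1/10$. Then $(P,V)$ does not weakly verify the class of the scheme.*

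*Proof.* Suppose that $(P,V)$ is an $(\alpha,1/2-\delta)$-protocol with $\delta=1/\mathrm{poly}(n)$.

The cheating prover $\tilde P$ runs the emulator. It answers all pointer requests truthfully, and also all share requests at nominated positions. It answers every other share request with a uniform value, which it stores for repeated requests. Membership queries at unit vectors $u$ reveal individual bits of a record, so $\tilde P$ runs in polynomial time.

Consider the following restricted distinguisher. It labels $m$ random examples using its oracles and runs $(\tilde P,V)$. If $V$ outputs $h$, it evaluates $h$ on $\lceil\lambda/\delta^2\rceil$ fresh examples, and outputs $1$ if the empirical error exceeds $1/2-\delta/2$. In all other cases it outputs $0$.

**Ideal records.** Compare this interaction with the one in which the emulator receives only true shares. Assume generic examples and sample shares lazily. In both interactions, each non-example point receives an independent uniform share. In both, an example point receives the share used for its label, unless a miss has occurred. So the two interactions can be coupled to agree until a miss. Until then, $\tilde P$ and the examples together use at most one true share per cluster.

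The second interaction is an honest execution on $\chi_\Phi$. By completeness, the distinguisher therefore obtains some $h$ without being stopped with probability at least $2/3-1/10-o(1)$. Except with negligible probability, the test examples are generic and lie in previously unused slices, so their labels are fresh uniform bits. Thus the distinguisher outputs $1$ with probability at least $0.55$.

**Real records.** By Lemma 4.2, it outputs $1$ with probability at least $0.54$. Removing the stopping rule can only increase this probability. By Hoeffding's inequality and averaging, there is a key for which $\tilde P$ makes $V$ output a circuit of error above $1/2-\delta$ with probability more than $1/2$. For this input $\mathsf{opt}=0$, which contradicts soundness. ∎

## 5 A Learnable Class That Cannot Be Verified

**Theorem 5.1** (formal version of Theorem 1.1). *If one-way functions exist, some class $\mathcal C\subseteq\mathsf{P/poly}$ is efficiently learnable from two batches of membership queries, but is not weakly verifiable.*

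*Proof.* Take $\lambda=2\lfloor\sqrt n/4\rfloor$ and points $x=(j,z_1,\dots,z_\lambda)\in\mathbb F^{\lambda+1}$.

**The layout.** Let $\Pi_j$ be the four-round Feistel permutation of $\{0,1\}^\lambda$ whose round functions are read from $R_j$. Then $\pi_j(z)=\Pi_j^{-1}(\Pi_j(z)\oplus0^{\lambda-1}1)$ is a perfect matching. Define

$$\mathsf{ptr}(x)=(\pi_j(z_1),\dots,\pi_j(z_\lambda)),\qquad\text{cluster of }x=\{j\}\times\prod_{i=1}^\lambda\{z_i,\pi_j(z_i)\}.$$

The $i$-th bit of $a(x)$ says whether $z_i>\pi_j(z_i)$. This is a layout scheme, and a point and its record together take $3\lambda^2+\lambda\le n$ bits. Its class is learnable by Proposition 4.4.

**The emulator.** Run $P$ once, and process the coordinates of each query in order. When a coordinate $z$ lies on an edge of $\pi_j$ not seen before, mark $z$ as the *first endpoint* of that edge. In each cluster, nominate the position of the point made up of first endpoints.

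**Analysis.** Consider ideal records. By [LR88], we may replace the $\pi_j$ by independent uniform perfect matchings, at negligible cost. Condition on generic examples and their labels, which leaves the matchings uniform. The labels constrain only the shares at example points, and such a share is read only together with its pointer. We may therefore sample each edge when a query first exposes it.

A miss at an example point $x$ requires that some coordinate of $x$ is not the first endpoint of its edge. That coordinate must then have been drawn as the partner of a different string. Each partner is uniform among $2^\lambda-\mathrm{poly}(n)$ strings, and polynomially many are drawn. So a miss has negligible probability, and Lemma 4.6 applies. ∎

## 6 A Round Hierarchy for PAC-Verification

**Theorem 6.1** (formal version of Theorem 1.2). *Assume that one-way functions exist. Let $\gamma\in(0,1)$ be rational, and let $0\le r(n)\le n^{1-\gamma}$ be an integer computable in time $\mathrm{poly}(n)$. There is a class $\mathcal C_r\subseteq\mathsf{P/poly}$ with the following properties.*

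1. *It is efficiently verifiable in $r+1$ rounds by a label-oblivious verifier.*
2. *It is not weakly verifiable in $k\le r-n^\gamma$ rounds.*
3. *It is not weakly verifiable in $r$ rounds by a label-oblivious verifier.*

### 6.1 The Layout

Take $\lambda=2\lfloor n^{\gamma/3}\rfloor$ and points $x=(j,a,y_1,\dots,y_r)\in\mathbb F^{r+2}$. Each slice $j$ carries a tree whose nodes at depth $i\le r$ are the tuples $(j,s_1,\dots,s_i)$ over $\mathbb F$. Each internal node $v$ has a *slope* $\mu(v)=R_j(v)$. The *path* of $x$ is

$$v_0(x)=(j),\qquad v_{i+1}(x)=\big(v_i(x),\ y_{i+1}-a\,\mu(v_i(x))\big).$$

The *cell* of a node is the set of points whose paths contain it. The children of a node split its cell into equal parts.

The clusters are the cells of the leaves. The position of $x$ is $a$, and its pointer is the list of the $r$ slopes on its path. The cluster of $x$ is the line through $x$ with direction $(0,1,\mathsf{ptr}(x))$, so this is a layout scheme. A point and its record take $O(r\lambda+\lambda^2)=o(n)$ bits. Let $\mathcal C_r$ be the class of this scheme.

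### 6.2 The Protocol

We prove Item 1 by applying Theorem 3.2 to the following learner. Use the notation of Section 4.2, with $\tau=\varepsilon/4$ and $M=\lceil\ln(2r+2)/\theta\rceil$.

> **Algorithm 2.**
> 1. Choose a uniform slice $j$, and let $S_0$ be its set of points.
> 2. For $i=1,\dots,r$:
>    - In one batch, run $\mathsf{Guess}$ on $M$ independent uniform points of $S_{i-1}$.
>    - Take the first guess whose pointer begins with $\tilde\mu_1,\dots,\tilde\mu_{i-1}$, and let $\tilde\mu_i$ be its next slope. If there is none, set $\tilde\mu_i=0$.
>    - Choose a uniform $s_i\in\mathbb F$, and let $S_i=\{x\in S_{i-1}:y_i-a\tilde\mu_i=s_i\}$.
> 3. Run $\mathsf{Guess}$ on two independent uniform points of $S_r$, and compute $\omega$ by (1), taking $\omega=0$ if they coincide. Output a uniformly chosen hypothesis of $\omega$.

**Embeddability.** Suppose that a uniform input $(x,u)$, with $x=(j,a,y_1,\dots,y_r)$, is to be placed at a given query of batch $b$. Use the slice of $x$, and set $s_i=y_i-a\tilde\mu_i$ for all $i<b$.

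Inductively, $x$ is uniform in $S_{i-1}$ given the transcript and the choices made so far. Batch $i<b$ reveals nothing more about $x$, whatever the responder does. Hence $s_i$ is uniform, and given $s_i$, the point $x$ is uniform in $S_i$.

In batch $b$ we can therefore use $x$ as the relevant point. We choose the random shift in $\mathsf{Guess}(x)$ so that the given query is $(x,u)$. This shift is uniform because $u$ is. All other choices are made as in Algorithm 2.

**Success probability.** If a constant is $2\tau$-optimal, the algorithm outputs it with probability at least $1/4$. Otherwise fix a slice $j\in J$ from Lemma 4.3. We must avoid losing a factor of $\theta$ at every level.

For a node $v$ of depth $i$, run $\mathsf{Guess}$ on a uniform point of its cell. Let $\bar g(v)$ be the probability that the whole record is right. Let $W(v)$ and $W^+(v)$ be the probabilities that the first $i$ and the first $i+1$ slopes are right, respectively. Then $W(v)\ge\bar g(v)$, and $W=1$ at the root. Also, $W^+(v)$ is the average of $W$ over the children of $v$. Consequently, for a uniform root-to-leaf path $v_0,\dots,v_r$, the quantity

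$$Z=\prod_{i<r}\frac{W(v_{i+1})}{W^+(v_i)}\qquad(\text{with }0/0=0)$$

has expectation at most $1$.

Call a leaf *healthy* if $\bar g\ge\theta$ at every node of its path. The other leaves are covered by disjoint cells with $\bar g<\theta$, so they contribute at most $\theta$ to $\bar g(v_0)\ge2\theta$. Thus at least a $\theta$ fraction of the leaves are healthy. By Markov's inequality, at least a $\theta/2$ fraction are healthy and have $Z\le2/\theta$.

Condition on $(j,s_1,\dots,s_r)$ being such a leaf. As long as the chosen slopes are right, $S_i$ is the cell of $v_i$. So all $r$ slopes are right with probability

$$\prod_{i<r}\Big(1-(1-W(v_i))^M\Big)\frac{W^+(v_i)}{W(v_i)}\ \ge\ \frac12\cdot\frac{W(v_r)}{Z}\ \ge\ \frac{\theta^2}{4}.$$

Step 3 then recovers the secret with probability at least $\theta^2-2^{-\lambda}\ge\theta^2/2$. Altogether, the output is $2\tau$-optimal with probability at least $\tau\theta^5/64=1/\mathrm{poly}(n/\varepsilon)$. Theorem 3.2 gives Item 1. ∎

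### 6.3 The Lower Bound

We prove Item 2 by constructing an emulator. Let $(P,V)$ have $k\le r-n^\gamma$ rounds and use $m$ examples. Choose a constant $D$ such that $P$ makes at most $\lambda^D$ queries per round. Set $\eta=1/(20mr)$ and $B=\lceil\lambda/\eta\rceil$.

**Threads.** The emulator samples $P$'s coins once and runs several executions of $P$, called *threads*. The *main thread* uses the given records and is the only one that talks to $V$. Every other thread is forked from a parent, and its *history* consists of the queries it inherits followed by its own. A query *touches* the nodes on its path.

To *replace the subtree of $v$* means to use private uniform values for the slopes of $v$ and its descendants, and for the shares in the cell of $v$. A node is *original* in a thread if it lies in none of that thread's replaced subtrees.

> **Algorithm 3.** The main thread has level $D+1$. A thread of level $d\ge0$ handles each of its own queries $z$ as follows.
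> 1. Let $v$ be the highest node on the path of $z$ that no earlier query in the history touched. If $v$ exists and is internal and original, call this moment a *$v$-site*.
> 2. At a $v$-site, run $B$ *forks* of level $d-1$ to completion, one after another. A fork copies the thread's state and records, and replaces the subtree of $v$. It answers $z$ and runs $P$ for $\lfloor\lambda^{d-1}\rfloor$ further queries, stopping early if the round ends.
> 3. Answer $z$ from the thread's own records.

The emulator requests a share from its oracle only when a thread answers a query whose leaf is original. The recursion has constant depth and polynomial branching, so it takes polynomial time. A fork never affects the execution of its parent.

**Nominations.** A fork at a $v$-site *reports* the pairs $(\mu',s)$, where $\mu'$ is its private slope for $v$ and $(v,s)$ is touched in the fork by $z$ or by one of its own queries. Any two reports $(\mu',s')$ and $(\mu'',s'')$ from $v$-sites with $\mu'\ne\mu''$ determine a *candidate of $v$*. This is the unique pair $(a,y)$ with

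$$y-a\mu'=s',\qquad y-a\mu''=s''.$$

To nominate in the leaf $(j,s_1,\dots,s_r)$ with path $v_0,\dots,v_r$, look among the candidates found so far for a candidate $(a,y)$ of some $v_i$ with $y-a\,\mu(v_i)=s_{i+1}$. Nominate $a$ if there is one, and $0$ otherwise.

**Analysis.** We work with ideal records and generic examples. Nominations affect no answers in this experiment.

Fix an example point $x=(j,a,y_1,\dots,y_r)$ and a depth $i<r$, and let $v=v_i(x)$. A run *hits* if it touches the child of $v$ whose cell contains $x$, under that run's slope for $v$. The *continuation* at a $v$-site is the run with the same starting state and query budget as a fork, but without the replacement.

**Claim 6.2.** *Except with probability $\eta+\mathrm{negl}(n)$, both of the following hold.*

- *(a) Every candidate $(a',y')$ of $v$ with $y'-a'\mu(v)=y_{i+1}-a\,\mu(v)$ has $a'=a$.*
- *(b) If the continuation at a $v$-site hits, then $(a,y_{i+1})$ is a candidate of $v$ by the time the forks of that site finish.*

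*Proof.* Give every potential thread its own table of private values, sampled in advance. Condition on the coins of $P$ and $V$, the labelled examples, the original values outside the subtree of $v$, and all tables except those of the forks at $v$-sites.

The history leading to a $v$-site uses none of the remaining values. So the conditioning determines the list of $v$-sites, their order of execution, and the state at each. The tables of their forks and the original values in the subtree of $v$ remain independent and uniform. The only exception is $\sigma(x)$, which is constrained by the label of $x$.

The candidates of $v$ are therefore independent of $\mu(v)$. A candidate with $a'\ne a$ satisfies the equation in (a) for exactly one value of $\mu(v)$. So (a) fails with probability at most $\mathrm{poly}(n)/2^\lambda$.

A run cannot read $\sigma(x)$ without hitting. Hence, at the $t$-th site, the continuation and each fork hit with the same probability $p_t$. Let $t^*$ be the first index with $p_1+\dots+p_{t^*}\ge\eta$, or $\infty$ if there is none. With probability at least $1-\eta$, no continuation before site $t^*$ hits.

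If $t^*$ is finite, the forks at sites $1,\dots,t^*$ hit independently, and their expected number of hits is at least $B\eta\ge\lambda$. Except with negligible probability, at least two of them hit, and all private slopes for $v$ are distinct. Two hitting forks report pairs of the form $(\mu',y_{i+1}-a\mu')$, which determine the candidate $(a,y_{i+1})$. This proves (b). ∎

By a union bound over the $m$ examples and $r$ depths, (a) and (b) hold for all of them with probability at least $9/10$.

**Claim 6.3.** *In this event the emulator does not miss.*

*Proof.* Consider the first share request in the cluster of an example point $x$. The path $v_0,\dots,v_r$ of $x$ is original in the requesting thread. Let $t_0\le\dots\le t_r$ be the times at which these nodes are first touched in that thread's history, counting the current query. Call the interval $[t_i,t_{i+1}]$ *slot $i$*. There are $r$ slots.

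Split the history into *segments*, according to the round and the thread that issued each query. The main thread contributes at most $k$ segments. Each level $d\in\{0,\dots,D\}$ contributes at most one, containing at most $\lambda^d$ queries. A slot is *short* if it lies inside one segment, of some level $d$, and $t_{i+1}-t_i\le\lfloor\lambda^{d-1}\rfloor$.

At most $k+D$ slots cross a boundary between segments. Every slot inside a main-thread segment is short. Each other segment contains fewer than $\lambda$ slots that are not short. Since

$$k+D+(D+1)\lambda<k+n^\gamma\le r,$$

there is a short slot. Let $i$ be the first one.

Slots of length zero are short, so either $i=0$ or $t_{i-1}<t_i$. Hence time $t_i$ is a $v_i$-site of the thread that issued that query. Since slot $i$ is short, the continuation at this site hits. The requesting thread is not one of this site's forks or their descendants, because $v_i$ is original in it. So these forks have already finished.

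By (b), $(a,y_{i+1})$ is now a candidate of $v_i$, and it passes the nomination test. By (a), every candidate that passes the test has first coordinate $a$. The emulator therefore nominates $a(x)$. ∎

Lemma 4.6 now gives Item 2.

### 6.4 Label-Oblivious Verifiers

For Item 3, the case $r=0$ follows directly from Lemma 4.6, since there is no prover and hence no miss. For $r\ge1$ we simplify Algorithm 3. Only the main thread forks. A fork replaces *every* slope and share not already revealed in its history, and runs until the round ends. Nominations are unchanged.

Each node $v$ now has at most one site. Condition on the coins, the unlabelled examples, and the history up to that site. The interaction does not depend on the labels, so all unrevealed values are uniform. Thus the continuation and the forks are independent and identically distributed, and $\mu(v)$ is independent of the forks. The proof of Claim 6.2 goes through with this conditioning.

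In Claim 6.3, the history has at most $r$ segments, so at most $r-1$ of the $r$ slots cross a boundary. Some slot is short, and the rest of that proof is unchanged. Lemma 4.6 gives Item 3, completing the proof of Theorem 6.1. ∎

**Remark 6.4.** Using base $2$ instead of $\lambda$ for the query budgets gives $D=O(\log n)$ and an emulator running in time $n^{O(\log n)}$. At most $k+O(\log n)$ slots then fail to be short. Suppose the one-way function is secure against circuits of size $n^{O(\log n)}$. Lemma 4.2 then holds for distinguishers of that size, by the same proof. It follows that every statistically sound doubly-efficient protocol for $\mathcal C_r$ needs $r-O(\log n)$ rounds, where the constant depends on the honest prover's running time.

## 7 PAC-Verification with Public Coins and with Two Provers

In a *public-coin* protocol, the verifier sends only fresh random strings and keeps its examples private. This includes protocols consisting of a single proof. In a *two-prover* protocol, the provers cannot communicate during the interaction, and both honest provers have membership queries.

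**Theorem 7.1** (formal version of Theorem 1.3). *For every class $\mathcal C$:*

1. *$\mathcal C$ is efficiently verifiable with public coins if and only if it is efficiently learnable from random examples.*
2. *$\mathcal C$ is efficiently verifiable with two provers if and only if it is efficiently learnable from membership queries.*

For Item 1 we use the following result. A *$\delta$-refuter* receives independent pairs $(z,b)$ from a distribution with uniform marginal on $z$. With probability at least $2/3$, it must output "structure" if $\mathbb E[b\,c(z)]\ge\delta$ for some $c\in\mathcal C$, and "noise" if $b$ is an independent uniform sign.

**Fact 7.2** ([KL18, Lemma 3.2]). *A $\delta$-refuter running in time $T$ yields, for every $\varepsilon>0$, an agnostic learner from random examples with error $\mathsf{opt}+\delta+\varepsilon$ and running time $\mathrm{poly}(n,T,1/\varepsilon)$.*

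*Proof of Item 1.* A learner is a verifier that ignores the prover. Conversely, take a public-coin $(1,\varepsilon)$-protocol, where we may assume $\varepsilon\ge2^{-\sqrt n}$. We build a $6\varepsilon$-refuter.

Give the pairs to $V$, and simulate $P$ on an independent, lazily sampled random function. Output "noise" if $V$ returns a circuit whose error, estimated on fresh pairs to within $\varepsilon/4$, exceeds $1/2-\varepsilon$. Otherwise output "structure".

In the noise case, $P$'s queries are independent of the examples, so they avoid them with probability $1-o(1)$. The run is then statistically close to an honest execution on a random function. By completeness, we output "noise" with probability at least $2/3-o(1)$.

In the structure case, draw each value $f(z)$ independently from the conditional distribution of $b$ given $z$. The pairs are statistically close to examples of this random $f$. By Hoeffding's inequality, $\mathsf{opt}(f)\le1/2-5\varepsilon/2$ with probability $1-o(1)$. By soundness, with probability at least $2/3-o(1)$ the verifier rejects or returns a circuit of error at most $1/2-3\varepsilon/2$, and we output "structure".

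A majority vote over constantly many runs gives a refuter, and Fact 7.2 gives error $\mathsf{opt}+7\varepsilon$. ∎

*Proof of Item 2.* A query learner can simulate all three parties. Conversely, let $A$ make $q$ queries and output an $\varepsilon$-optimal circuit with probability at least $2/3$. Put $\rho=\min\{\varepsilon/2,1/(3q)\}$.

> **Protocol 4.** Repeat the following $\lceil3/\rho\rceil$ times in sequence.
> 1. Run $A$ with fresh coins, with the first prover answering its queries.
> 2. With probability $1/2$, send the second prover a uniformly chosen one of these queries, and reject if the two answers differ. Otherwise send it the input of a fresh example, and reject if its answer differs from the label.
>
> Estimate the errors of all outputs of $A$ to within $\varepsilon/2$ on fresh examples, and return the best.

**Soundness.** We may assume that the provers are deterministic. Given the past, the second prover's strategy in one repetition is a function $f'$.

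If $\mathsf{dist}(f,f')>\varepsilon$, the verifier rejects with probability at least $\varepsilon/2$. Otherwise, for at least $2/3$ of its coins, $A^{f'}$ outputs a circuit that is $\varepsilon$-optimal for $f'$, and hence $3\varepsilon$-optimal for $f$. On these coins, the first prover either answers according to $f'$ or is caught with probability at least $1/(2q)$.

So each repetition rejects or yields a $3\varepsilon$-optimal circuit with probability at least $\rho$. The probability that no repetition does either is at most $e^{-3}$. Hence the verifier outputs a circuit that is not $4\varepsilon$-optimal with probability less than $1/3$.

**Completeness.** Truthful provers are never rejected, and the same bound applies. ∎
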